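\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\sdim}{s-dim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tnu}{\widetilde{\nu}^{(n)}}

\title{On self-similar sets with overlaps and\\ estimation in Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hochman's theorem: if a self-similar measure on
$\R$ has dimension less than both $1$ and its similarity dimension, then
its cylinders come super-exponentially close to each other. The
contraction ratios may be unequal and of either sign, and we obtain the
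stronger entropy form of the theorem as well.

The proof rests on one inequality, valid at each individual scale, for the
mean square error of estimation in Gaussian noise. It is proved by two
orthogonal projections and a Hermite expansion, and takes the place of the
inverse theorem for entropy. The inverse theorem itself follows from it in
a few paragraphs.
\end{abstract}

\section{Introduction}

A self-similar measure is an average of smaller copies of itself. When the
copies overlap, its dimension can fall below the value predicted by
counting them. Hochman \cite{Hochman} showed that on the line this
requires some of the copies to coincide up to a super-exponentially small
error. Among the consequences are the dimension formula for algebraic
systems without exact overlaps, and Furstenberg's conjecture on
projections of the one-dimensional Sierpinski gasket. Our aim is to prove
this theorem in about three pages.

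\subsection{Self-similar measures and their dimension}

Let $\Phi=\{\varphi_i\}_{i\in\Lambda}$ be a finite family of at least two
maps $\varphi_i(x)=r_ix+a_i$ of $\R$, with $0<|r_i|<1$, and let $p$ be a
probability vector indexed by $\Lambda$. They determine a non-empty
compact set $K=\bigcup\varphi_iK$ and a probability measure
$\mu=\sum p_i\cdot\varphi_i\mu$ on $K$. Put
\[
\chi=-\sum p_i\log|r_i|,\qquad \sdim\mu=H(p)/\chi,
\]
where $H$ is Shannon entropy and logarithms are to base $2$, and let
$\sdim K$ be the solution $s$ of $\sum|r_i|^s=1$. We write $\dim$ for
Hausdorff dimension, with $\dim\mu=\inf\{\dim E:\mu(E)>0\}$.

Let $\D_t$ be the partition of $\R$ into half-open dyadic intervals of
length $2^{-\lfloor t\rfloor}$. By Feng and Hu \cite[Theorem 2.8]{FengHu},
$\mu$ is exact dimensional. As in \cite{Hochman}, we use this through its
standard consequence (see \cite{FanLauRao})
\begin{equation}\label{eq:edim}
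\lim_{t\to\infty}\frac1tH(\mu,\D_t)=\dim\mu.
\end{equation}

\subsection{Main results}

For a word $w\in\Lambda^n$ let
$\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$, and let $r_w$ and
$p_w$ be the corresponding products. The separation of the $n$-th
generation is
\[
\Delta_n=\min\{|\varphi_v(0)-\varphi_w(0)|\,:\,v,w\in\Lambda^n,\ v\ne w,\
r_v=r_w\},
\]
with $\min\emptyset=\infty$. The next three statements are Theorem 1.1,
Corollary 1.2 and Theorem 1.4 of \cite{Hochman}.

\begin{thm}\label{thm:main}
If $\dim\mu<\min\{1,\sdim\mu\}$, then $-\frac1n\log\Delta_n\to\infty$.
\end{thm}

\begin{cor}
If $\dim K<\min\{1,\sdim K\}$, then $-\frac1n\log\Delta_n\to\infty$.
\end{cor}

\begin{proof}
For $p_i=|r_i|^{\sdim K}$ we have $\sdim\mu=\sdim K$ and
$\dim\mu\le\dim K$.
\end{proof}

Behind Theorem \ref{thm:main} is a statement that makes no reference to
separation. Write
\[
n'=\chi n,\qquad
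\tnu=\sum_{w\in\Lambda^n}p_w\cdot\delta_{(\varphi_w(0),\,r_w)},
\]
and let $\tD_t$ be the partition of $\R^2$ into the sets $D\times\{r\}$
with $D\in\D_t$ and $r\in\R$.

\begin{thm}\label{thm:entropy}
If $\dim\mu<1$, then for every $q>1$,
\[
\lim_{n\to\infty}\frac1{n'}H(\tnu,\tD_{qn'}\,|\,\tD_{n'})=0
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1{n'}H(\tnu,\tD_{qn'})=\dim\mu.
\]
\end{thm}

Theorem \ref{thm:main} follows at once. If its conclusion fails, there is
a $C$ such that $\Delta_n\ge2^{-Cn}$ for infinitely many $n$. Choose $q>1$
with $q\chi>C$. For all large such $n$, distinct words of length $n$ give
points in distinct atoms of $\tD_{qn'}$, so $H(\tnu,\tD_{qn'})=nH(p)$. If
$\dim\mu<1$, Theorem \ref{thm:entropy} then gives
$\dim\mu=H(p)/\chi=\sdim\mu$.

Our contribution is the inequality from which we derive Theorem
\ref{thm:entropy}. Let $X$ be a bounded real random variable and $Z$ an
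independent standard Gaussian. With $\|\cdot\|$ denoting the $L^2$ norm,
define
\begin{equation}\label{eq:def}
d_X(t)=\|Z-\E(Z\,|\,2^tX+Z)\|^2=1-\|\E(Z\,|\,2^tX+Z)\|^2\in[0,1].
\end{equation}
This is the least mean square error with which the noise $Z$ can be
recovered from $2^tX+Z$, and it serves as the dimension of $X$ at scale
$2^{-t}$. It is near $0$ if $X$ looks atomic at that scale, and near $1$
if $X$ looks uniform.

\begin{thm}\label{thm:ineq}
Let $X,Y$ be independent bounded real random variables. Then
$d_{X+Y}\ge d_X$, and for all $t\in\R$ and $u\ge0$,
\begin{equation}\label{eq:ineq}
\bigl(1-d_X(t)\bigr)\sqrt{d_Y(t+u)}\;\le\;
2^u\sqrt{d_{X+Y}(t)-d_X(t)}+2^{-u}.
\end{equation}
\end{thm}

Thus if adding $Y$ hardly raises the dimension of $X$ at some scale, then
either $X$ is nearly uniform at that scale, or $Y$ is nearly atomic at a
somewhat finer one.

\subsection{Outline of the proof}

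We keep the strategy of \cite{Hochman}. Suppose for the moment that all
the ratios equal $r>0$. Then $\mu$ is the law of $r^nX+Y$, where $X$ has
law $\mu$ and $Y=\varphi_w(0)$ for an independent random word of length
$n$. Entropy is the integral of $d$ over scales, so by \eqref{eq:edim}
both $d_{r^nX+Y}$ and $d_{r^nX}$ have average $\dim\mu+o(1)$ on
$[n',qn']$. If $\dim\mu<1$, a maximum principle keeps $1-d_{r^nX}$ away
from $0$. Integrating \eqref{eq:ineq} now shows that $d_Y$ has average
$o(1)$ on $[n',qn']$, which is Theorem \ref{thm:entropy}. For unequal
ratios one conditions on $r_w$.

In \cite{Hochman} the role of \eqref{eq:ineq} is played by an inverse
theorem for entropy. Its proof uses repeated self-convolution, the
Berry--Esseen theorem, the Ka\u{\i}manovich--Vershik lemma and a
multiscale analysis of component measures. Quantitative results on entropy
growth were later obtained by Varj\'u \cite{Varju}, and an $L^q$ theory by
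Shmerkin \cite{Shmerkin}. Kittle and Kogler \cite{KK25} proved a version
of Theorem \ref{thm:main} without an inverse theorem, by decomposing a
stopped random walk, summing conditional variances and applying a Gaussian
approximation. Recently OpenAI \cite{OpenAI} and Kittle and Kogler
\cite{KK26} proved the exact overlaps conjecture, which contains Theorem
\ref{thm:main} and which we do not reprove. The first of these papers
extracts two-point laws from blocks of the random walk and adds up the
entropy that they produce. The second takes Theorem \ref{thm:entropy} as
an input. The argument below needs no central limit theorem, no component
measures or two-point laws, and no selection of good scales or blocks.

The shortest earlier proof of Theorem \ref{thm:main} that we are aware of
is an eight-page document, originating with GPT-6 Astra, in the
supplementary material to \cite{KK26}. We know it only from the
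description in that paper, and so cannot compare its method with ours.

\subsection{Notation and organization}

Section \ref{sec:noise} relates $d_X$ to entropy, Section \ref{sec:conv}
proves Theorem \ref{thm:ineq}, and Section \ref{sec:ss} proves Theorem
\ref{thm:entropy}. Apart from textbook facts, we quote only
\eqref{eq:edim} and de Bruijn's identity \eqref{eq:gsv}. Section
\ref{sec:inverse}, which is not needed for the results above, recovers
Hochman's inverse theorem.

Throughout, $Z$ and $Z'$ are standard Gaussians, independent of each other
and of the bounded variables under discussion. We write $I(\cdot\,;\cdot)$
for mutual information and $h$ for differential entropy, both in bits, and
$H(X,\D_t)$ for the entropy of the law of $X$ with respect to $\D_t$.

\section{Entropy, noise, estimation}\label{sec:noise}

The facts in this section are standard in information theory. The number
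$1-d_X(t)$ is the Fisher information of $2^tX+Z$, and the limit of $d_X$,
when it exists, is the MMSE dimension of Wu and Verd\'u \cite{WuVerdu},
who also studied $d_X$ for the Cantor measure. Gaussian smoothing of
entropy was applied to self-similar measures by Kittle \cite{Kittle}, and
entropy increments are compared with conditional variances in \cite{KK25}.

\subsection{Entropy as an integral over scales}

De Bruijn's identity \cite{Stam}, in the form given by Guo, Shamai and
Verd\'u \cite[Theorem 1]{GSV}, states that if $\E X^2<\infty$ and
$\gamma>0$ then
\begin{equation}\label{eq:gsv}
\frac{d}{d\gamma}I(X;\sqrt\gamma X+Z)
=\frac{\log e}{2}\,\|X-\E(X\,|\,\sqrt\gamma X+Z)\|^2 .
\end{equation}
Define $F_X(t)=I(X;2^tX+Z)$.

\begin{lem}\label{lem:F}
For bounded $X$ we have $F_X'=d_X$, so $F_X$ is non-decreasing and
$1$-Lipschitz. Moreover $F_X(t)=H(X,\D_t)+O(1)$, with an absolute
constant.
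\end{lem}

\begin{proof}
For $W=2^tX+Z$ we have $Z-\E(Z|W)=-2^t(X-\E(X|W))$, so the first claim is
\eqref{eq:gsv} with $\gamma=4^t$. For the second we may therefore assume
that $t$ is an integer and, after scaling $X$, that $t=0$. With
$Q=\lfloor X\rfloor$ the chain rule gives
\[
F_X(0)=H(Q)-H(Q|W)+I(X;W|Q).
\]
Since $\lfloor W\rfloor-Q-\lfloor Z\rfloor\in\{0,1\}$, we have
$0\le H(Q|W)\le H(\lfloor Z\rfloor)+1$. Given $Q$, the variance of $W$ is
at most $2$. Gaussians maximize entropy for a given variance, so
$0\le I(X;W|Q)=h(W|Q)-h(Z)\le\frac12$.
\end{proof}

\subsection{Scaling and concavity}

Given $u\ge0$, we shall twice use the notation
\begin{equation}\label{eq:G}
\eta=2^{-u},\qquad G=\eta Z+\sqrt{1-\eta^2}\,Z'.
\end{equation}
Then $G$ is a standard Gaussian, so it can replace $Z$ in \eqref{eq:def},
and $\E(Z|G)=\eta G$.

\begin{lem}\label{lem:d}
Let $X$ be bounded and $t\in\R$.
\begin{enumerate}
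\item[(a)] $d_{rX+a}(t)=d_X(t+\log|r|)$ for $r\ne0$ and $a\in\R$.
\item[(b)] $d_X(t)$ is a concave function of the law of $X$.
\item[(c)] $1-d_X(t-u)\le4^u(1-d_X(t))$ for $u\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the definition and the symmetry of $Z$. For (b),
note that $d_X(t)=\inf_g\E(Z-g(2^tX+Z))^2$ is an infimum of linear
functions of the law of $X$. For (c) we may take $t=0$. Let $V=\eta X+G$.
Since $\E(Z|X,G)=\eta G$, and since $V$ is a function of $(X+Z,Z')$,
\[
\eta\,\|\E(G|V)\|=\|\E(Z|V)\|\le\|\E(Z\,|\,X+Z,Z')\|=\|\E(Z\,|\,X+Z)\|.
\]
Squaring gives $\eta^2(1-d_X(-u))\le1-d_X(0)$.
\end{proof}

\section{Convolutions}\label{sec:conv}

The idea behind Theorem \ref{thm:ineq} is to split off a small part
$\eta Z$ of the noise $G$. On average, the best estimate of $G$ from $X+G$
responds to this part almost linearly, with slope $1-d_X(0)$. If adding
$Y$ costs little, the same is true of the best estimate from $X+Y+G$. But
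the latter sees $Y$ and $Z$ only through $Y+\eta Z$, so $Z$ can be
recovered from $Y+\eta Z$.

The projection identity \eqref{eq:pyth} below goes back to Stam and
Blachman \cite{Stam,Blachman}. It was combined with Hermite expansions by
Brown \cite{Brown} in a proof of the central limit theorem; see also
\cite{JohnsonBarron,Johnson}. Recall that the normalized Hermite
polynomials $\psi_0=1,\ \psi_1(x)=x,\ \psi_2,\dots$, defined by
$e^{sx-s^2/2}=\sum_k\psi_k(x)s^k/\sqrt{k!}$, are an orthonormal basis of
$L^2$ of the standard Gaussian measure. In the notation \eqref{eq:G} we
have $\E(e^{sG-s^2/2}|Z)=e^{s\eta Z-(s\eta)^2/2}$, and hence
\begin{equation}\label{eq:hermite}
\E(\psi_k(G)\,|\,Z)=\eta^k\psi_k(Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Scaling $X$ and $Y$ by $2^t$, we may assume that $t=0$. With $\eta,G$ as
in \eqref{eq:G}, set
\[
M=\E(G\,|\,X+G),\qquad N=\E(G\,|\,X+Y+G),\qquad J=\|M\|^2=1-d_X(0).
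\]
By independence $M=\E(G\,|\,X+G,Y)$. So $N=\E(M\,|\,X+Y+G)$, and
\begin{equation}\label{eq:pyth}
\|M-N\|^2=\|M\|^2-\|N\|^2=d_{X+Y}(0)-d_X(0).
\end{equation}
In particular the right side is non-negative. We now condition both $M$
and $N$ on $(Y,Z)$.

Since $M$ is a function of $X+G$, integrating out $X$ gives
$\E(M|Y,Z,Z')=f(G)$ for some function $f$. Here $\E f(G)=\E M=0$,
$\E(Gf(G))=\E(GM)=J$, and $\|f(G)\|\le1$. Thus
$f=J\psi_1+\sum_{k\ge2}c_k\psi_k$ with $\sum c_k^2\le1$, and by
\eqref{eq:hermite},
\begin{equation}\label{eq:M}
\|J\eta Z-\E(M|Y,Z)\|=\Bigl\|\sum_{k\ge2}c_k\eta^k\psi_k(Z)\Bigr\|\le\eta^2 .
\end{equation}

Since $N$ is a function of $(Y+\eta Z)+(X+\sqrt{1-\eta^2}Z')$, and the
second summand is independent of $(Y,Z)$, the variable $\E(N|Y,Z)$ is a
function of $Y+\eta Z=\eta(2^uY+Z)$. By \eqref{eq:def}, the distance from
$Z$ to the linear space of such functions is $\sqrt{d_Y(u)}$. Therefore,
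using \eqref{eq:M} and the fact that conditional expectation is a
contraction,
\[
J\eta\sqrt{d_Y(u)}\le\|J\eta Z-\E(N|Y,Z)\|\le\eta^2+\|M-N\|.
\]
Divide by $\eta$ and apply \eqref{eq:pyth}.
\end{proof}

\section{Self-similar measures}\label{sec:ss}

Let $X$ have the self-similar law $\mu$, and assume that
$\alpha=\dim\mu<1$. Write $d=d_X$ and $F=F_X$. By \eqref{eq:edim} and
Lemma \ref{lem:F},
\begin{equation}\label{eq:F}
F(t)=\alpha t+o(t)\qquad\text{as }t\to\infty.
\end{equation}
In this section implied constants may depend on $\Phi$, $p$ and $q$.

\subsection{Non-uniformity at every scale}

The next lemma replaces the uniform entropy dimension of \cite{Hochman}.
Analogous bounds for entropy increments appear in
\cite[Lemma 13]{BreuillardVarju} for Bernoulli convolutions, and in
\cite[Section 2]{OpenAI} in general.

\begin{lem}\label{lem:gap}
For all $t\in\R$ we have $1-d(t)\ge c$, where $c=(1-\alpha)\min_ir_i^2>0$.
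\end{lem}

\begin{proof}
Let $J=1-d$, $\chi_i=-\log|r_i|>0$ and $b=\max\chi_i$. Since
$\mu=\sum p_i\cdot\varphi_i\mu$, Lemma \ref{lem:d}(a),(b) give
\[
J(s)\le\sum_ip_iJ(s-\chi_i)\qquad\text{for all }s\in\R.
\]
Fix $t$. By Lemma \ref{lem:d}(c), the bound $J\le4^bJ(t)$ holds on
$[t-b,t]$. If it holds on $[t-b,s]$ for some $s\ge t$, the last display
extends it to $[t-b,s+\min\chi_i]$. So it holds on $[t,\infty)$. By
\eqref{eq:F} the average of $J$ on $[t,T]$ tends to $1-\alpha$ as
$T\to\infty$, whence $1-\alpha\le4^bJ(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}

Choose $w\in\Lambda^n$ with probability $p_w$, independently of $X$, and
let $A=\varphi_w(0)$ and $R=r_w$. Then $(A,R)$ has law $\tnu$ and $A+RX$
has law $\mu$. The variable $R$ takes at most $(n+1)^{|\Lambda|}$ values,
and $S=n'+\log|R|$ is a sum of $n$ bounded i.i.d.\ variables of mean zero.
Hence
\begin{equation}\label{eq:R}
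H(R)=O(\log n),\qquad \E|S|=O(\sqrt n).
\end{equation}

We first check that the two limits in the theorem are equivalent. Let
$k=\lfloor n'\rfloor$ and
$B=\lfloor2^k(A+RX)\rfloor-\lfloor2^kA\rfloor$. Given $R$, the integer $B$
takes $O(1+2^{n'}|R|)=O(2^{|S|})$ values, so
\[
|H(A,\D_{n'})-H(\mu,\D_{n'})|\le H(B)\le H(R)+\E|S|+O(1)=o(n).
\]
Also $H(\tnu,\tD_{n'})$ differs from $H(A,\D_{n'})$ by at most $H(R)$.
Thus $H(\tnu,\tD_{n'})=\alpha n'+o(n)$, and it suffices to prove the first
limit.

For each $r$ with $\pi_r=\mathbb{P}(R=r)>0$, let $A_r$ be independent of
$X$ and distributed as $A$ given $R=r$. Put
$\overline F=\sum_r\pi_rF_{A_r}$. Since
$H(\tnu,\tD_t)=H(R)+\sum_r\pi_rH(A_r,\D_t)$, Lemma \ref{lem:F} gives
\begin{equation}\label{eq:goal}
H(\tnu,\tD_{qn'}\,|\,\tD_{n'})=\overline F(qn')-\overline F(n')+O(1).
\end{equation}

Fix $u\ge0$ and apply Theorem \ref{thm:ineq} to $rX$ and $A_r$. We have
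$d_{rX}(t)=d(t+\log|r|)\le1-c$ by Lemma \ref{lem:gap}, so after squaring,
\[
\frac{c^2}2\,d_{A_r}(t+u)\le
4^u\bigl(d_{rX+A_r}(t)-d(t+\log|r|)\bigr)+4^{-u}.
\]
The laws of $rX+A_r$, with weights $\pi_r$, average to $\mu$. So
$\sum_r\pi_rd_{rX+A_r}\le d$ by concavity, and
\begin{equation}\label{eq:avg}
\frac{c^2}2\,\overline F{}'(t+u)\le
4^u\bigl(d(t)-\E\,d(t+\log|R|)\bigr)+4^{-u}.
\end{equation}
Integrate over $t\in[n',qn']$. By \eqref{eq:F}, \eqref{eq:R} and the
Lipschitz property of $F$, the two terms in parentheses have integrals
\begin{align*}
F(qn')-F(n')&=\alpha(q-1)n'+o(n),\\
\E\bigl(F((q-1)n'+S)-F(S)\bigr)&=\alpha(q-1)n'+o(n),
\end{align*}
which cancel up to $o(n)$. Since $\overline F$ is also $1$-Lipschitz, we
obtain
\[
\frac{c^2}2\bigl(\overline F(qn')-\overline F(n')-2u\bigr)
\le4^u\cdot o(n)+4^{-u}(q-1)n'.
\]
Divide by $n'$, let $n\to\infty$, and then let $u\to\infty$. This shows
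that \eqref{eq:goal} is $o(n)$, and completes the proofs of Theorems
\ref{thm:entropy} and \ref{thm:main}.\qed

\section{The inverse theorem for entropy}\label{sec:inverse}

Although we have bypassed the inverse theorem, it has many other uses, and
we close by deducing it from Theorem \ref{thm:ineq}. In this section $\mu$
need not be self-similar, and implied constants are absolute.

\begin{thm}\label{thm:inverse}
For $0<\varepsilon<1$ and $m\in\mathbb N$ there is a
$\delta\ge2^{-O(m/\varepsilon^2)}$ with the following property. If
$n>n(\varepsilon,m)$ and $\mu,\nu$ are probability measures on $[0,1]$
such that
\[
H(\mu*\nu,\D_n)<H(\mu,\D_n)+\delta n,
\]
then more than $(1-\varepsilon)n$ of the integers $1\le k\le n$ satisfy
\begin{equation}\label{eq:alt}
H(\mu,\D_{k+m}|\D_k)>m-\varepsilon\qquad\text{or}\qquad
H(\nu,\D_{k+m}|\D_k)<\varepsilon.
\end{equation}
\end{thm}

\begin{proof}
Let $X,Y$ be independent with laws $\mu,\nu$, and let
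$g=d_{X+Y}-d_X\ge0$. By Lemma \ref{lem:F}, $\int_0^ng\le\delta n+O(1)$.
Cut $[0,n]$ into consecutive intervals of integer length $L$, followed by
a shorter remainder. Call one of these intervals good if the integral of
$g$ over it is at most $16^{-L}$. All but $16^L(\delta n+O(1))$ of them
are good.

Let $[a,b]$ be good. Let $v$ be the least integer in $[a,b]$ with
$\int_a^v(1-d_X)\ge1$, or $v=b$ if there is none. In either case
$\int_a^v(1-d_X)\le2$. For $v<s\le b$, integrate \eqref{eq:ineq} over
$t\in[a,v]$ with $u=s-t$. By Cauchy--Schwarz,
\[
d_Y(s)\le\sqrt{d_Y(s)}\le2^L\int_a^b\sqrt g+\int_a^v2^{t-s}\,dt
\le\sqrt L\,2^{-L}+2^{v-s+1}.
\]
Hence $\int_v^bd_Y=O(1)$, and Lemma \ref{lem:F} gives
\[
\sum_{j=a}^{v-1}\bigl(1-H(\mu,\D_{j+1}|\D_j)\bigr)
+\sum_{j=v}^{b-1}H(\nu,\D_{j+1}|\D_j)=O(1).
\]
All terms are non-negative. If $[k,k+m]$ lies in $[a,v]$ or in $[v,b]$ and
\eqref{eq:alt} fails, then the $m$ terms starting at $j=k$ add up to at
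least $\varepsilon$. So \eqref{eq:alt} fails for only $O(m/\varepsilon)$
such $k$, and there are at most $2m$ other integers $k$ in $[a,b]$.

Altogether the number of $1\le k\le n$ for which \eqref{eq:alt} fails is
at most
\[
O\Bigl(\frac{mn}{\varepsilon L}\Bigr)+L\,16^L(\delta n+O(1))+L .
\]
Take $L=\lceil Cm/\varepsilon^2\rceil$ with $C$ a large constant, and
$\delta=\varepsilon/(4L\,16^L)$. For large $n$ the total is less than
$\varepsilon n$.
\end{proof}

To obtain the formulation of \cite[Theorem 2.7]{Hochman} with parameters
$\varepsilon_0<1$ and $m_0$, take $\varepsilon=\varepsilon_0^2$ and
$m\ge m_0$ with $2^{-m}\le\varepsilon_0$. A level-$k$ component of a
measure is its normalized restriction to a cell of $\D_k$, chosen
according to the measure and rescaled to $[0,1)$. The conditional
entropies in \eqref{eq:alt} are the mean $\D_m$-entropies of these
components. The first alternative implies the same one with $m_0$ in place
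of $m$. By Markov's inequality, a component of $\mu$ then has
$\D_{m_0}$-entropy greater than $(1-\varepsilon_0)m_0$ with probability
greater than $1-\varepsilon_0$. Under the second alternative, with
probability greater than $1-\varepsilon_0$ a component of $\nu$ has
$\D_m$-entropy less than $\varepsilon_0$. Such a component gives mass
greater than $2^{-\varepsilon_0}>1-\varepsilon_0$ to an interval of length
$2^{-m}\le\varepsilon_0$. These are the uniformity and atomicity required
in \cite{Hochman}.

\end{document}
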